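# Resonant damping of Kelvin waves in the unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelvin waves carry the energy of quantum turbulence along vortex lines, and their damping governs the return of a rotating superfluid to a lattice. Simulations with the superfluid local density approximation indicate that fermions damp these waves in a way that bosonic models miss, but they have not supplied a damping law. We derive one from the linearized theory, for long waves at low temperature. The superflow binds a halo of quasiparticles just below the gap edge, and every long Kelvin wave resonates with the precession of some of their orbits. Up to logarithms, this produces a friction coefficient proportional to $k^{1/2}$ and a damping rate proportional to $k^{5/2}$. The prefactor is explicit, involves no collision time or model of the core, and applies at unitarity. The resonance exceeds the Hall–Vinen friction over a wide range of wavelengths and has an activation energy smaller than the gap. A phase-damped Gross–Pitaevskii equation cannot reproduce it.

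## I. Introduction

Reconnections in a vortex tangle launch helical distortions of the lines, known as Kelvin waves (KWs) [1]. These pass energy to smaller scales [2] until something absorbs it. In a Fermi superfluid the absorber can be the gas of Bogoliubov quasiparticles, which has no counterpart in the Gross–Pitaevskii equation (GPE).

Hossain *et al.* [3] studied rotating turbulence in the unitary Fermi gas with the time-dependent asymmetric superfluid local density approximation (TDASLDA) [4]. They found extra damping of long KWs relative to the GPE. In a test with two vortices, the effect was absent at $T=0$ and present at $T=0.3T_c$. They suggested that the TDASLDA contains a parameter-free description of mutual friction. Later work examined core dissipation in vortex collisions [5], larger tangles [6], and the friction on straight vortices in experiment [7]. To our knowledge, the KW damping rate predicted by this theory has not been derived.

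The standard description gives a KW of frequency $\omega$ the damping rate $\Gamma=\alpha_0\omega$, with a constant Hall–Vinen coefficient $\alpha_0$ [1,8]. Scattering of free quasiparticles contributes to $\alpha_0$ [9,10]. The core states [11] contribute when collisions broaden them [12]. Without collisions they absorb near their level spacing $\omega_0$ [12,13], far above the frequency of a long KW. Silaev's weak-coupling decrement, $\Gamma\sim(\omega/\omega_0)^2/t_{\rm coll}$, likewise needs a finite collision time [14]. The scale-dependent friction recently simulated in helium involves a viscous normal fluid [15]. The linearized TDASLDA has neither collisions nor viscosity.

Here we show that a collisionless resonance nevertheless exists for every long KW. It involves quasiparticles held by the Doppler shift of the superflow, far outside the core. Such states are known [16,17], as are their roton analogues [18], and the picture of a precessing Andreev orbit is due to earlier work on core states [12,19]. Our contribution is their resonance with a wave of finite $k$ and the resulting law, Eqs. (14)–(16). Only the far field of the vortex enters, so weak coupling is not needed.

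## II. Linear response of a vortex line

We set $m=\hbar=k_B=1$, so the circulation quantum is $\kappa=\pi$. We use the functional of Ref. [3], with bare effective mass and Fermi–Dirac occupations $f$. A straight vortex along $z$ has the Bogoliubov–de Gennes Hamiltonian

$$H_0=-\tfrac12\sigma_3\nabla^2+\mathcal U(\mathbf r_\perp),\tag{1}$$

where $\sigma_3$ is a Pauli matrix and $\mathcal U$ contains the self-consistent mean and pairing fields. The bulk spectrum is

$$\epsilon(p)=\sqrt{\Delta^2+(p^2-p_0^2)^2/4}.\tag{2}$$

We assume $p_0^2>0$ and $\Delta\lesssim p_0^2$, which covers unitarity and the BCS side, and we define $\xi=p_0/\Delta$.

Spin imbalance shifts the two quasiparticle branches by $\pm h$. We take $T\ll\Delta-h$ and work to first order in the normal fraction $\rho_n/\rho$. With

$$F(E)=-\sum_\pm f'(E\pm h),$$

Landau's formula gives

$$\rho_n=\int\!\frac{d^3p}{(2\pi)^3}\frac{p^2}{3}F(\epsilon)\simeq\frac{p_0^3\sqrt{2\pi\Delta T}}{6\pi^2}F(\Delta).\tag{3}$$

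We take the standard hydrodynamic form of a KW with $0<k\xi\ll1$ as input [20]. The line is displaced by

$$X+iY=Re^{i(kz-\omega t)},\qquad \omega=\tfrac14\Lambda k^2,\qquad \Lambda=\ln(1/k\xi)+O(1).\tag{4}$$

Equation (4) defines $\Lambda$ through the actual frequency, so it absorbs all details of the core. The energy per unit length is $\mathcal E=\rho\kappa\omega R^2/2$.

Outside the core the flow is incompressible, with velocity potential $\Phi=\varphi/2+\delta\Phi$ and

$$\delta\Phi=-\tfrac12Rk\,K_1(kr)\sin(kz-\varphi-\omega t).\tag{5}$$

This is the decaying harmonic function that reduces to a rigid shift of $\varphi/2$ for $kr\ll1$.

Write the self-consistent perturbation as $\delta H=\frac12(\hat Ve^{-i\omega t}+\text{h.c.})$. By the golden rule, the quasiparticles absorb a power $D\omega^2R^2$ per unit length, where for $\omega\ll T$

$$D=\frac\pi2\sum_{a,a'}F(E_a)\frac{|V_{a'a}|^2}{R^2}\,\delta(E_{a'}-E_a-\omega).\tag{6}$$

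Dividing the power by $2\mathcal E$ gives the damping rate of the amplitude,

$$\Gamma=\alpha(k)\,\omega,\qquad \alpha(k)=D/\pi\rho.\tag{7}$$

Every term in Eq. (6) is nonnegative. Any family of transitions therefore gives a lower bound on $\Gamma$.

## III. Quasiparticles bound by the superflow

For $r\gg\xi$, Galilean invariance fixes the quasiparticle energy:

$$E=\epsilon(p)+\mathbf p\cdot\nabla\Phi.\tag{8}$$

The changes in the gap and mean field decay as $r^{-2}$, so they are smaller than the Doppler term by $O(\xi/r)$. For the straight vortex the Doppler term is $L_z/2r^2$. It attracts quasiparticles with $\lambda\equiv-L_z>0$.

Let the transverse momentum have magnitude $P$ and direction $\vartheta$, and write

$$re^{i\varphi}=(s+ib)e^{i\vartheta},\qquad b=\lambda/P.$$

Thus $b$ is the impact parameter and $s$ runs along the trajectory. Near the gap edge we put

$$k_z=p_0\cos\theta,\quad q=p_0\sin\theta,\quad \tau=\cot\theta,\quad P=q+\Pi,\quad z=z_c+\tau s.$$

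Since $dq/dk_z=-\tau$, the form $\mathbf p\cdot d\mathbf r$ equals $\Pi\,ds-\lambda\,d\vartheta+k_z\,dz_c$ up to a total differential. The new variables are therefore canonical. Expanding Eq. (8) gives

$$E=\Delta+\frac{q^2\Pi^2}{2\Delta}-\frac{\lambda}{2(s^2+b^2)},\qquad b=\frac\lambda q.\tag{9}$$

A bound quasiparticle shuttles along a straight chord between two Andreev reflections. We write its binding energy as

$$W=\Delta-E=\frac{wq}{2b},\qquad 0<w<1.$$

Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals with parameter $1-w$. Appendix A shows that the action of this motion and the two slow rates are

$$J=\frac{2\sqrt{\Delta\lambda}}{\pi q}(\mathsf K-\mathsf E),\qquad
\Omega=\frac{\partial E}{\partial\lambda}=\frac{gw}{2b^2},\qquad
v_z=\frac{\partial E}{\partial k_z}=2b\tau\Omega,\tag{10}$$

where $g=2-\mathsf K/\mathsf E$. The levels have $J=n+\frac12$ and unit spacing in $\lambda$.

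The chord precesses with $\dot\vartheta=-\Omega$ and drifts along the vortex with velocity $v_z$. The function $g$ is positive for $w>w_c\approx0.174$. Those orbits turn against the circulation, as a KW does. Their frequencies scale as $b^{-2}$ and extend down to zero, so a wave of any small $k$ finds resonant orbits at $b\sim1/k$, up to a logarithm.

At this distance $n$ and $\lambda$ are large. Both the terms omitted from Eq. (9) and the ratio of $\Omega$ to the shuttling frequency are $O(\sqrt{\xi/b})$. The semiclassical treatment is thus controlled by $k\xi\ll1$, even at unitarity.

## IV. Analysis of Kelvin waves

The wave perturbs Eq. (8) by $\delta H=\mathbf p\cdot\nabla\delta\Phi$. To leading order this is $q\,d\delta\Phi/ds$, evaluated along the chord. The accompanying changes of the gap and mean field are smaller by $O(k\xi\Lambda)$.

Introduce $\beta=kb$, $y=ks$ and $\zeta=\sqrt{\beta^2+y^2}$. In the chord variables, Eq. (5) becomes

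$$\delta\Phi=\tfrac12Rk\,\mathrm{Re}\!\left[G(y)\,e^{i(kz_c-\vartheta-\omega t)}\right],\qquad
G=\frac{K_1(\zeta)}{\zeta}(\beta+iy)e^{i\tau y}.$$

Absorption raises $\lambda$ by one and $k_z$ by $k$. For transitions that preserve $n$, the matrix element is the time average $\langle\cdot\rangle$ over the shuttling motion. The real part of $G$ is even in $y$, so its derivative averages to zero. This leaves

$$|V|=\tfrac12Rqk^2|\mathcal A|,\qquad
\mathcal A=\left\langle\partial_y\!\left[\frac{K_1(\zeta)}{\zeta}\,(y\cos\tau y+\beta\sin\tau y)\right]\right\rangle.\tag{11}$$

The average is given explicitly by Eq. (A1). As a check, for $k\to0$ at fixed $b$ we get $|V|=Rq|\Omega|$. This is the coupling of a rigidly displaced vortex in the kinetic theory of core states [12].

Energy conservation requires

$$\omega=\Omega+kv_z=k^2gw\left(\frac1{2\beta^2}+\frac\tau\beta\right).\tag{12}$$

For each $(\beta,w)$, Eq. (12) selects exactly one inclination of the chord:

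$$\tau=\frac{\Lambda\beta}{4gw}-\frac1{2\beta}.\tag{13}$$

We now replace the sum over states in Eq. (6) by $\int dk_z\,d\lambda\,dJ/2\pi$. This averages over shell structure on the small frequency scale $\omega/\lambda$. The Jacobians are

$$|dk_z|=p_0\sin^3\!\theta\,|d\tau|,\qquad d\lambda=\frac qk\,d\beta,\qquad |dJ|=\sqrt{\frac{\Delta\beta}{kq}}\,\frac{\mathsf E}{\pi w}\,|dw|.$$

Integrating the delta function over $\tau$ gives a factor $\beta/(k^2|g|w)$. With Eq. (11), the halo contribution is

$$D_h=\frac{p_0^{7/2}\sqrt{\Delta k}}{16\pi}\iint d\beta\,dw\;\mathcal S\,F(\Delta-W),\qquad
\mathcal S=\frac{\beta^{3/2}\,\mathsf E\,\mathcal A^2}{|g|\,w^2\,(1+\tau^2)^{11/4}}.\tag{14}$$

Here $\tau$ is given by Eq. (13), and $W=kp_0w/(2\beta\sqrt{1+\tau^2})$. The integral is restricted to $W<W_c$, where $W_c\ll\Delta-h$ is a fixed cutoff separating the halo from the core.

For $kp_0\sqrt\Lambda\ll T$ we may replace $F(\Delta-W)$ by $F(\Delta)$ and remove the cutoff (Appendix B). Equations (3) and (7) then give our main result, with units restored:

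$$\boxed{\;\alpha_h(k)=\frac38\,\frac{\rho_n}{\rho}\sqrt{\frac{\hbar kp_0}{2\pi mk_BT}}\;\mathcal I(\Lambda),\qquad
\mathcal I(\Lambda)=\int_0^\infty\!d\beta\int_0^1\!dw\;\mathcal S.\;}\tag{15}$$

The function $\mathcal I$ is finite, positive, and independent of the interaction strength. It retains the axial drift of the orbits and the full profile of the wave, so Eq. (15) involves no expansion in $1/\Lambda$. For large $\Lambda$, Appendix B gives $\mathcal I\simeq0.99\,\Lambda^{1/4}$. In our units this yields

$$\Gamma_h\simeq0.037\,\frac{\rho_n}{\rho}\sqrt{\frac{p_0}{T}}\;k^{5/2}\Lambda^{5/4}.\tag{16}$$

Spin imbalance enters only through $\rho_n$, which it multiplies by $\cosh(h/T)$.

Since $F(\Delta-W)\ge F(\Delta)$ and all other transitions add to the damping, we have

$$\alpha(k)\ge\alpha_h(k)\,[1-o(1)]\qquad(k\xi\to0).\tag{17}$$

Appendix C treats the remaining transitions. Deeply bound states contribute $O(k^2)$, by an exact commutator identity. Power counting shows that scattering states contribute the constant $\alpha_0$, with corrections of order $k$ up to logarithms. At fixed $T$, therefore,

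$$\alpha(k)=\alpha_0+\alpha_h(k)+O(k\times\text{logarithms}).\tag{18}$$

The error term in Eq. (18) rests on that power counting. Equations (14)–(17) do not.

The halo term is more than a small correction. Up to logarithms, $\alpha_0\sim(\rho_n/\rho)\sqrt{\Delta T}/p_0^2$, the Lifshitz–Pitaevskii scale for rotonlike excitations [9]. Hence

$$\frac{\alpha_h}{\alpha_0}\sim\sqrt{\frac k{k_1}},\qquad k_1=\frac{\Delta T^2}{p_0^5}.\tag{19}$$

The range $k_1\ll k\ll T/p_0$ spans a factor $p_0^4/\Delta T\gg1$. At unitarity, with $\Delta\approx0.5\varepsilon_F$, $p_0\approx k_F$ and $T=0.3T_c$, its ends are about $5\times10^{-4}k_F$ and $0.04k_F$, before numerical factors and logarithms.

At lower temperature the difference becomes exponential. Consider resonant orbits near $w=1$ and $\tau=0$. Equation (12) gives $\beta=\sqrt{2/\Lambda}$, and Eq. (11) gives $\mathcal A=K_1(\beta)/\beta\ne0$. Their binding energy is

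$$W_*=p_0\sqrt{\omega/2}.\tag{20}$$

A neighborhood of these orbits contributes to Eq. (14) with the Boltzmann factor $e^{-(\Delta-h-W_*)/T}$, to exponential accuracy. For $T\lesssim\omega$, the derivative in $F$ becomes a difference quotient, which leaves this exponent unchanged. Scattering states have activation energy $\Delta-h$. Thus, at fixed small $k$, the activation energy of KW damping is lower than that of Hall–Vinen friction by at least $W_*$, to leading order in $k\xi$. The ratio $\alpha(k)/\alpha_0$ diverges exponentially as $T\to0$.

Finally, the GPE of Ref. [3] includes dissipation through a phase $e^{i\eta}$ multiplying the time derivative. Appendix D gives its friction coefficient as

$$\alpha_{\rm GPE}(k)=\eta\,[\ln(1/k\xi)+O(1)].\tag{21}$$

This decreases slowly with $k$, whereas the fermionic coefficient increases as $k^{1/2}$. Tuning $\eta$ can match the two at one wavelength but not over a range. The difference is visible in a freely decaying linear spectrum, $n(k,t)=n(k,0)e^{-2\Gamma t}$. Up to logarithms, its cutoff wave number falls as $t^{-2/5}$ where Eq. (16) dominates, and as $t^{-1/2}$ for the GPE or for constant friction.

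## V. Conclusions

We have derived a parameter-free damping law for long Kelvin waves from the linearized TDASLDA, valid at unitarity. The waves are Landau damped by quasiparticles that orbit the vortex at a distance comparable to the wavelength. Over a wide range, this resonance exceeds the constant mutual friction used in filament models. It is absent when the halo is empty, which agrees qualitatively with the contrast between $T=0$ and $T=0.3T_c$ reported in Ref. [3].

We do not claim to reproduce the spectra of that work. Its vortex spacing is comparable to, or smaller than, the resonant radius of the longest waves, while our calculation needs $kl\gg1$ for spacing $l$. Our rate also increases with $k$, so it cannot by itself explain a suppression confined to small $k$.

The calculation assumes a collision rate well below $\omega$ and omits thermal phonons. Like any linear Landau damping, it holds until the resonant orbits become trapped by the wave [21]. Here this takes a time of order $\omega^{-1}\sqrt{b/R}$, unless weak collisions restore the distribution. A single vortex in a wide cylinder, carrying one small helical wave, would test Eq. (15) with no adjustable constant.

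## Appendix A: Orbit integrals

Parametrize the orbit of Eq. (9) by

$$s=b\sqrt{\frac{1-w}{w}}\cos\chi,\qquad d(\chi)=\sqrt{1-(1-w)\sin^2\chi}.$$

Then $r^2=b^2d^2/w$ and

$$|\Pi|=\sqrt{\frac{\Delta w(1-w)}{qb}}\;\frac{|\sin\chi|}{d}.$$

Since $\dot s=q^2\Pi/\Delta$, the time element is proportional to $d(\chi)\,d\chi$. For any function $Q(s)$,

$$\langle Q\rangle=\frac1{2\mathsf E}\int_0^\pi Q\big(s(\chi)\big)\,d(\chi)\,d\chi.\tag{A1}$$

The action is

$$J=\frac1{2\pi}\oint\Pi\,ds=\frac{\sqrt{\Delta\lambda}}{\pi q}(1-w)\int_0^\pi\frac{\sin^2\chi}{d(\chi)}\,d\chi,$$

which is the first formula in Eq. (10). The Jacobian $|dJ/dw|$ follows from $d(\mathsf K-\mathsf E)/dw=-\mathsf E/2w$.

Using $\int_0^{\pi/2}d(\chi)^{-3}\,d\chi=\mathsf E/w$, we find

$$\left\langle\frac br\right\rangle=\frac{\pi\sqrt w}{2\mathsf E},\qquad
\left\langle\frac{b^2}{r^2}\right\rangle=\frac{w\mathsf K}{\mathsf E},\qquad
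\left\langle\frac{b^4}{r^4}\right\rangle=w.\tag{A2}$$

At fixed action, $\partial E/\partial\lambda$ is the time average of the $\lambda$ derivative of Eq. (9). Hence

$$\Omega=\frac12\left\langle\frac{b^2-s^2}{r^4}\right\rangle=\frac{gw}{2b^2}.\tag{A3}$$

At fixed $J$, both $w$ and $W$ depend on $\lambda$ and $q$ only through $\lambda/q^2$. It follows that $\partial E/\partial q=-2b\Omega$, and so $v_z=2b\tau\Omega$.

## Appendix B: The function $\mathcal I$

We take $\Lambda\ge1$, let $c$ denote absolute constants, and split the domain into two regions.

**1. The region $|\beta\tau|\le1/4$.** Equation (12) reads $gw(1+2\beta\tau)=\Lambda\beta^2/2$. It implies $w>w_c$, $\beta^2\le3/\Lambda$ and $|y|\le c\beta$. Expanding Eq. (11) and using Eq. (A3) gives

$$\mathcal A=\frac\Lambda2\,\frac{1+\beta\tau}{1+2\beta\tau}+O(1+\tau^2+|\ln\beta|).\tag{B1}$$

On $[w_c,1]$ the derivative $d(gw)/dw$ has a positive lower bound. At fixed $\beta$, therefore, $|dw|/(gw^2)\le c\beta\,|d\tau|$. The contribution of this region is at most

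$$c\iint d\beta\,d\tau\;\beta^{5/2}\,\frac{(\Lambda+\tau^2+|\ln\beta|)^2}{(1+\tau^2)^{11/4}},\tag{B2}$$

which is finite on $\beta^2\le3/\Lambda$.

**2. The region $|\beta\tau|>1/4$.** Here

$$|\partial_yG|\le|K_1'|+K_1/\zeta+|\tau|K_1\le c\,e^{-\beta/2}|\tau|/\zeta.$$

Equation (A2) then gives $\mathcal A^2\le c\,e^{-\beta}\tau^2w/\beta^2$. Equation (13) gives $1/(|g|w)\le12|\tau|/\Lambda\beta$. Combining these,

$$\mathcal S\le\frac c\Lambda\,\beta^{-3/2}|\tau|^{-5/2}e^{-\beta}\le\frac c\Lambda\,\beta e^{-\beta}.$$

This region contributes $O(1/\Lambda)$.

The integral $\mathcal I$ thus converges. The neighborhoods of the poles $\theta=0,\pi$ and of the separatrix $w=0$, where the semiclassical expansion is not uniform, carry vanishing weight as $k\to0$.

In region 2, $W<2kp_0$. In region 1, $W>Mkp_0$ requires $\beta<1/2M$, and by Eq. (B2) this part has weight $O(M^{-7/2})$ up to logarithms. The mean of $W/kp_0$ is therefore finite. This justifies passing from Eq. (14) to Eq. (15) as $k\to0$ at fixed $T$ and $W_c$.

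For large $\Lambda$, change variables in region 1 from $\beta$ to $\tau$ at fixed $w$, using $d\tau/d\beta=(1+\beta\tau)/\beta^2$. At fixed $(\tau,w)$ we have $\beta^2\simeq2gw/\Lambda$ and $\mathcal A\simeq\Lambda/2$. Dominated convergence, with Eq. (B1) as the bound, gives

$$\mathcal I\simeq BC\left(\frac\Lambda2\right)^{1/4},\qquad
B=\int_0^\pi\sin^{7/2}\theta\,d\theta,\qquad
C=\int_{w_c}^1g^{3/4}w^{-1/4}\,\mathsf E\,dw.$$

The first constant is the beta function $B(\frac12,\frac94)\approx1.249$. Quadrature with tabulated elliptic integrals gives $C\approx0.94$.

## Appendix C: Other transitions

**1. Deeply bound states.** Finitely many branches have $W>W_c$. In the region they occupy, the wave translates $\mathcal U$ rigidly, with corrections $O(k^2\Lambda)$. The reflection $z\to-z$ excludes a correction linear in $k$.

Let $a$ and $a'$ be transverse eigenstates at $k_z$ and $k_z+k$. We have $\nabla_\perp\mathcal U=[\nabla_\perp,H_0]$ and $H_0(k_z+k)-H_0(k_z)=\sigma_3k(k_z+k/2)$. These give the exact identity

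$$\langle a'|\nabla_\perp\mathcal U|a\rangle=-(E_{a'}-E_a)\langle a'|\nabla_\perp|a\rangle+k\left(k_z+\frac k2\right)\langle a'|\sigma_3\nabla_\perp|a\rangle.$$

On resonance the right side is $O(k)$. For small $k$, resonance is possible only near a crossing of two branches with adjacent angular momenta. Each transversal crossing therefore adds $O(k^2)$ to $D$. The same argument covers pair creation in a polarized core.

The coefficient of this term carries the Boltzmann factor of the crossing. At very low $T$ it can narrow the range of validity of Eq. (18), but it cannot weaken the bound (17).

**2. Scattering and nearly unbound states.** The estimates in this subsection are power counting, with logarithms omitted.

Transitions that change $n$ need a shuttling frequency as low as $\omega$. Such orbits make well separated passages near the vortex and can be counted with the scattering states. Their contribution is

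$$D\sim\int dk_z\,d\lambda\,dE\;F\,\mathcal K^2,\qquad \mathcal K=\frac1R\left|\int\delta H\,dt\right|.$$

Let $U=q/2b$. For $|E-\Delta|\lesssim U$, we have $\delta H/R\sim U/b$, and a passage lasts a time of order $(b/q)\sqrt{\Delta/U}$. Hence $\mathcal K^2\sim U\Delta/q^2$, and higher energies add only logarithms.

Impact parameters with $U\lesssim T$ thus contribute $F(\Delta)\,p_0^2\Delta\,db/b^2$. At $k=0$ this gives $D\sim F(\Delta)\,p_0\Delta T$, the scale used in Eq. (19).

A finite $k$ removes the range $b\gtrsim1/k$ and changes smaller $b$ by a relative amount of order $kb$. The net change is of order $F(\Delta)\,p_0^2\Delta k$. Forward diffraction with momentum transfer below $k$ is of the same order. Relative to $D_h$, these terms are $O(\sqrt{\Delta k/p_0^3})$.

## Appendix D: Damped GPE

For the equation $ie^{i\eta}\dot\Psi=\delta\mathcal H/\delta\Psi^*$, the energy obeys

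$$\dot{\mathcal H}=-2\sin\eta\int|\dot\Psi|^2\,d^3r.$$

Outside the core, the dimer field is $\Psi=\sqrt{\rho/2}\,e^{2i\Phi}$. For $\eta\Lambda\ll1$ we may insert the undamped wave (5). The power lost per unit length is then

$$4\eta\rho\int(\partial_t\delta\Phi)^2\,d^2r
=\pi\eta\rho R^2\omega^2\int_{k\xi}^\infty K_1^2(u)\,u\,du
=\pi\eta\rho R^2\omega^2\,[\ln(1/k\xi)+O(1)].$$

The core adds only to the $O(1)$ term, and Eq. (7) gives Eq. (21). The logarithm is the familiar one of dissipative Ginzburg–Landau vortex motion [22].

## References

[1] R. J. Donnelly, *Quantized Vortices in Helium II* (Cambridge University Press, 1991).

[2] E. Kozik and B. Svistunov, Phys. Rev. Lett. **92**, 035301 (2004); V. S. L'vov and S. Nazarenko, JETP Lett. **91**, 428 (2010).

[3] K. Hossain, K. Kobuszewski, M. M. Forbes, P. Magierski, K. Sekizawa, and G. Wlazłowski, Phys. Rev. A **105**, 013304 (2022); arXiv:2010.07464.

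[4] A. Bulgac, M. M. Forbes, and P. Magierski, Lect. Notes Phys. **836**, 305 (2012).

[5] A. Barresi, A. Boulet, P. Magierski, and G. Wlazłowski, Phys. Rev. Lett. **130**, 043001 (2023).

[6] G. Wlazłowski *et al.*, PNAS Nexus **3**, pgae160 (2024).

[7] N. Grani *et al.*, arXiv:2503.21628.

[8] H. E. Hall and W. F. Vinen, Proc. R. Soc. A **238**, 215 (1956).

[9] E. M. Lifshitz and L. P. Pitaevskii, Sov. Phys. JETP **6**, 418 (1958); E. B. Sonin, Phys. Rev. B **87**, 134515 (2013).

[10] P. Ao and X.-M. Zhu, Phys. Rev. B **60**, 6850 (1999).

[11] C. Caroli, P. G. de Gennes, and J. Matricon, Phys. Lett. **9**, 307 (1964).

[12] N. B. Kopnin and M. M. Salomaa, Phys. Rev. B **44**, 9667 (1991); N. B. Kopnin, Rep. Prog. Phys. **65**, 1633 (2002).

[13] N. B. Kopnin and G. E. Volovik, Phys. Rev. B **57**, 8526 (1998).

[14] M. A. Silaev, Phys. Rev. Lett. **108**, 045303 (2012).

[15] S. Scollo, L. Galantucci, and G. Krstulovic, arXiv:2601.18337.

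[16] J. Bardeen, R. Kümmel, A. E. Jacobs, and L. Tewordt, Phys. Rev. **187**, 556 (1969).

[17] A. A. Bespalov and V. D. Plastovets, arXiv:2110.05300.

[18] W. I. Glaberson, D. M. Strayer, and R. J. Donnelly, Phys. Rev. Lett. **20**, 1428 (1968).

[19] M. Stone, Phys. Rev. B **54**, 13222 (1996).

[20] L. P. Pitaevskii, Sov. Phys. JETP **13**, 451 (1961); E. B. Sonin, Rev. Mod. Phys. **59**, 87 (1987).

[21] T. O'Neil, Phys. Fluids **8**, 2255 (1965).

[22] J. C. Neu, Physica D **43**, 385 (1990).
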